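\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

\title{Conditional measures of generalized Ginibre point processes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
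We give a short proof of the theorem of Bufetov and Qiu that a generalized Ginibre point process, conditioned on its configuration outside a bounded set, is an orthogonal polynomial ensemble with an explicit weight. Rigidity and the equivalence of Palm measures, which the original proof imports, are proved along the way. The main estimate comes from H\"ormander's inequality. The normalization constant is found by computing one derivative, for radial and non-radial weights alike.
\end{abstract}

\section{Introduction}

\subsection{Outline of the main results}

Let $\phi:\C\to\mathbb{R}$ be a $C^2$-function such that
\begin{equation}\label{laplace}
0<m\le\Delta\phi\le M
\end{equation}
for some constants $m,M$. Write $\lambda$ for the Lebesgue measure and $d\lambda_\phi=e^{-2\phi}d\lambda$. The entire functions in $L^2(\lambda_\phi)$ form the generalized Fock space $\F_\phi$. Its reproducing kernel $\Pi$ defines a determinantal point process $\PP$ on $\C$, the generalized Ginibre process. Bufetov and Qiu \cite{BQ} proved that the conditional measure of $\PP$ in a bounded set, given the exterior, is an orthogonal polynomial ensemble. Its weight is a regularized product over the exterior particles times a deterministic function, which is constant if $\phi$ is radial. These results are Theorem~\ref{cond} and Corollary~\ref{radial} below.

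The proof in \cite{BQ} has three parts. Rigidity and the equivalence of Palm measures are taken from \cite{BQ1}, where they rest on Christ's off-diagonal estimate for $\Pi$ and on a theory of regularization in the Schatten class $\mathscr{C}_3$. The passage to conditional measures is taken from \cite{Bcond}, where it rests on quasi-invariance under piecewise isometries. The radial normalization constant is computed by finite-dimensional approximation and an interchange of limits in regularized determinants. Earlier, Osada and Shirai \cite{OS} had treated the Palm measures of the classical Ginibre process, also by finite-dimensional approximation. Lebl\'e \cite{Leble} has since obtained Dobrushin--Lanford--Ruelle equations for the homogeneous Coulomb gas at all temperatures, using local laws for finite systems.

The proof given here uses none of these results. Besides standard facts on determinantal processes, it needs only H\"ormander's $L^2$-estimates in one variable. It rests on two observations.

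First, tilting $\PP$ by the exponential of a linear statistic merely changes the weight of the Fock space, and H\"ormander's inequality survives a bounded change of weight. A variance bound therefore gives a bound on exponential moments (Lemma~\ref{tail}). This replaces the regularization theory.

Second, the normalization constant is a cocycle, so it is determined by its first derivative on the diagonal. That derivative involves only the one-point function of a Palm measure, and the reproducing property evaluates it (Lemma~\ref{cauchy}). This replaces the finite-dimensional approximation. The resulting formula holds for every $\phi$, and the conditional measures can be read off from it.

Several ideas are borrowed. Berman \cite{Berman} used $\bar\partial$-estimates with perturbed weights to pass from variances to Laplace transforms in finite ensembles. Lemma~\ref{weight}(a) is a case of a result of Bufetov \cite{Bmult}, and the plan of comparing Palm measures through truncated products comes from \cite{Bqs,BQ1}. The deduction of rigidity from small variances is due to Ghosh and Peres \cite{GP}. The set $\W$ below is defined essentially as in \cite{BQ}. Densities between Palm measures were differentiated, for another purpose, in \cite{BDO}, and Cauchy transforms like that of Lemma~\ref{cauchy} appear in the Ward identities of \cite{AKM}.

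\subsection{Formulation of the main results}

A configuration is a locally finite set $X\subset\C$, and $\#_B(X)$ is the number of its particles in $B$. By an \emph{$\ell$-tuple} we mean a sequence $\fq=(q_1,\dots,q_\ell)$ of distinct points of $\C$. Let $\Pi^\fq$ be the reproducing kernel of the subspace of functions in $\F_\phi$ vanishing on $\fq$, and let $\PP^\fq$ be the determinantal process with this kernel. The empty tuple gives $\PP$. By the theorem of Shirai and Takahashi \cite{ST}, these processes are the reduced Palm measures of $\PP$: for Borel $G\ge0$,
\begin{equation}\label{palm}
\E\sum_{\fp}G(\fp,X\setminus\fp)=\int_{\C^\ell}\det\big(\Pi(p_i,p_j)\big)\,\E^\fp G(\fp,\cdot)\,d\lambda_\phi^{\otimes\ell}(\fp),
\end{equation}
where the sum runs over the $\ell$-tuples of particles of $X$. Set
\[
k(z)=\Pi(z,z)e^{-2\phi(z)},\qquad V(\fp)=\prod_{i<j}(p_i-p_j),\qquad
D(\fp)=\frac{\det\big(\Pi(p_i,p_j)\big)}{|V(\fp)|^2}.
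\]
We check in \S\ref{sec-var} that $D(\fp)>0$. For $R\ge1$, put
\[
c_R(p)=\int_{1<|z|\le R}\Big(\frac pz+\frac{p^2}{2z^2}\Big)k(z)\,d\lambda(z),\qquad
F^R_X(p)=e^{c_R(p)}\prod_{\substack{x\in X\\ |x|\le1}}(x-p)\prod_{\substack{x\in X\\ 1<|x|\le R}}\Big(1-\frac px\Big).
\]
With $\kappa(\fp,z)=2\operatorname{Re}\sum_i\big(p_i/z+p_i^2/(2z^2)\big)$, the truncated multiplicative functional is
\begin{equation}\label{psiR}
\begin{split}
\Psi^R_{\fp,\fq}(X)&=\exp\Big(\int_{1<|z|\le R}\big(\kappa(\fp,z)-\kappa(\fq,z)\big)k(z)\,d\lambda(z)\Big)
\prod_{\substack{x\in X\\ |x|\le R}}\prod_{i=1}^\ell\Big|\frac{x-p_i}{x-q_i}\Big|^2\\
&=\prod_{i=1}^\ell\Big|\frac{F^R_X(p_i)}{F^R_X(q_i)}\Big|^2 .
\end{split}
\end{equation}

\begin{proposition}\label{prop}
Let $\fp,\fq$ be $\ell$-tuples.
\begin{itemize}
\item[(i)] There is a tail event $\W$, of full measure for $\PP$ and for all its Palm measures, with the following property. For $X\in\W$, the functions $F^R_X$ converge locally uniformly, as $R\to\infty$, to an entire function $F_X$ whose zero set is $X$. In particular,
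\[
\Psi_{\fp,\fq}(X):=\lim_{R\to\infty}\Psi^R_{\fp,\fq}(X)=\prod_{i=1}^\ell\Big|\frac{F_X(p_i)}{F_X(q_i)}\Big|^2
\]
exists and is continuous on $\C^\ell\times(\C\setminus X)^\ell$.
\item[(ii)] $\Psi^R_{\fp,\fq}\to\Psi_{\fp,\fq}$ in $L^1(\PP^\fq)$.
\item[(iii)] The measures $\PP^\fp$ and $\PP^\fq$ are equivalent, and $d\PP^\fp/d\PP^\fq=\Psi_{\fp,\fq}/\E^\fq\Psi_{\fp,\fq}$.
\end{itemize}
\end{proposition}

\begin{theorem}\label{norm}
There is a smooth function $\rho_\Pi:\C\to(0,\infty)$ such that, for all $\ell\ge1$ and all $\ell$-tuples $\fp,\fq$,
\begin{equation}\label{Z}
\E^\fq\Psi_{\fp,\fq}=\frac{D(\fp)}{D(\fq)}\prod_{i=1}^\ell\frac{\rho_\Pi(q_i)}{\rho_\Pi(p_i)}.
\end{equation}
If $\phi$ is radial, then $c_R\equiv0$ and $\rho_\Pi$ is constant.
\end{theorem}

The case $\ell=1$ of \eqref{Z} determines $\rho_\Pi$ up to a constant factor and serves as its definition in \cite{BQ}. The radial case is \cite[Theorem~1.3]{BQ}. For general $\phi$, formula \eqref{logrho} below expresses the derivative of $\log\rho_\Pi$ in terms of $\Pi$. The next two statements are \cite[Theorem~1.5 and Corollary~1.6]{BQ}.

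\begin{theorem}\label{cond}
Let $B\subset\C$ be a bounded Borel set. The number $N=\#_B(X)$ is $\PP$-almost surely a measurable function of $X\setminus B$. For $\PP$-almost every $X$, the conditional measure of $\PP$ in $B$, given $X\setminus B$, is
\begin{equation}\label{ope}
Z(B,X)^{-1}\prod_{1\le i<j\le N}|z_i-z_j|^2\prod_{i=1}^N\rho_{B,X}(z_i)\,d\lambda_\phi(z_i),\qquad z_1,\dots,z_N\in B,
\end{equation}
where $Z(B,X)$ normalizes the measure and $\rho_{B,X}=\rho_\Pi\,|F_{X\setminus B}|^2$. In particular,
\begin{equation}\label{ratio}
\frac{\rho_{B,X}(p)}{\rho_{B,X}(q)}=\frac{\rho_\Pi(p)}{\rho_\Pi(q)}\,\Psi_{p,q}(X\setminus B),\qquad p,q\in B.
\end{equation}
\end{theorem}

\begin{corollary}\label{radial}
If $\phi$ is radial and $0\in B$, then \eqref{ope} holds with
\[
\rho_{B,X}(z)=\lim_{R\to\infty}\prod_{x\in X\setminus B,\ |x|\le R}\Big|1-\frac zx\Big|^2 .
\]
\end{corollary}

\begin{remark}
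In \cite{BQ} the integral in \eqref{psiR} starts at a radius $r_{\fp,\fq}$ instead of $1$. This multiplies $\Psi_{\fp,\fq}$ by a positive number that does not depend on $X$ and equals $1$ for radial $\phi$. It affects neither the density in Proposition~\ref{prop}(iii) nor the right-hand side of \eqref{ratio}, which is
$\Pi(p,p)\Psi_{p,q}(X\setminus B)\big/\big(\Pi(q,q)\,\E^q\Psi_{p,q}\big)$.
\end{remark}

\subsection{Derivation of Theorem \ref{cond} and Corollary \ref{radial}}

The first assertion of Theorem~\ref{cond}, rigidity, is Corollary~\ref{rigid} below. It remains to find the law of $X\cap B$ given $X\setminus B$ on the event $\{\#_B=\ell\}$. We may assume that $\ell\ge1$ and $\lambda(B)>0$. Fix an $\ell$-tuple $\fq$. By Proposition~\ref{prop}(iii) and \eqref{Z},
\[
\det\big(\Pi(p_i,p_j)\big)\,d\PP^\fp(Y)=|V(\fp)|^2\prod_{i=1}^\ell\rho_\Pi(p_i)|F_Y(p_i)|^2\;d\nu(Y),\qquad
d\nu(Y)=\frac{D(\fq)\,d\PP^\fq(Y)}{\prod_i\rho_\Pi(q_i)|F_Y(q_i)|^2}.
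\]
The $\sigma$-finite measure $\nu$ does not depend on $\fp$. Hence \eqref{palm} and Fubini's theorem give, for Borel $G\ge0$,
\begin{multline*}
\E\big[\one_{\{\#_B=\ell\}}\,G(X\cap B,X\setminus B)\big]\\
=\frac1{\ell!}\int_{\{Y\cap B=\varnothing\}}d\nu(Y)\int_{B^\ell}G(\fp,Y)\,|V(\fp)|^2\prod_{i=1}^\ell\rho_\Pi(p_i)|F_Y(p_i)|^2\,d\lambda_\phi(p_i).
\end{multline*}
For $G=1$ the inner integral is finite and positive. After normalization, the inner measure is therefore the required conditional law, which proves \eqref{ope}. For Corollary~\ref{radial}, use the last sentence of Theorem~\ref{norm} and divide the weight by its value at $0$. \qed

\section{Regularized multiplicative functionals}

\subsection{Change of weight}

Call a Borel function $v\ge0$ a \emph{weight} if $v$ is locally bounded on $\C$ and $1/v$ is locally bounded on the complement of a finite set. Let $\F_v$ be the space of entire functions in $L^2(v\,d\lambda)$. By the mean value inequality and the maximum principle, its norm $\|\cdot\|_v$ controls the supremum on every disc. Thus $\F_v$ is a Hilbert space with a reproducing kernel $K_v$. We identify kernels with the corresponding projections. Let $\PP_v$ be the determinantal process with kernel $K_v$ relative to $v\,d\lambda$, and let $k_v(z)=K_v(z,z)v(z)$ be its intensity.

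We recall some standard facts \cite{ST,Sosh}. If $g\ge0$ equals $1$ outside a disc and $I=\int|g-1|k_v\,d\lambda<\infty$, then
\begin{equation}\label{series}
\E_v\prod_{x\in X}g(x)=\sum_{n\ge0}\frac1{n!}\int_{\C^n}\det\big(K_v(z_i,z_j)\big)\prod_{i=1}^n(g(z_i)-1)v(z_i)\,d\lambda(z_i)\le e^{I}.
\end{equation}
Indeed, by Hadamard's inequality the $n$-th integrand has $L^1$-norm at most $I^n$. Call $g$ a \emph{test function} if also $g\le1$. The expectations of $\prod g(x)$ over all test functions determine a point process. For a test function, the series \eqref{series} is the Fredholm determinant of the operator $T_g=K_vgK_v$ on $\F_v$.

Put $w=e^{-2\phi}$ and $w_\fq=w\prod_i|z-q_i|^2$. Multiplication by $\prod_i(z-q_i)$ maps $\F_{w_\fq}$ isometrically onto the range of $\Pi^\fq$, which has codimension at most $\ell$ in $\F_\phi$. Hence $\PP^\fq=\PP_{w_\fq}$, and the intensity $k^\fq$ of this process satisfies
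\begin{equation}\label{kq}
k^\fq\le k,\qquad\int(k-k^\fq)\,d\lambda\le\ell,\qquad k^\fq(z)\prod_i|z-q_i|^{-2}\ \text{ is locally bounded}.
\end{equation}

\begin{lemma}\label{weight}
{\rm(a)} If the weights $v,v'$ agree outside a disc, then $\PP_{v'}$ is proportional to $\prod_{x\in X}(v'/v)(x)\cdot\PP_v$.

{\rm(b)} If $v_R=ve^{b_R}$ with $\sup|b_R|\to0$, then $\E_{v_R}\prod g(x)\to\E_v\prod g(x)$ for every test function $g$.
\end{lemma}

\begin{proof}
(a) Comparing both weights with $\max(v,v')$, we may assume that $h=v'/v$ is a test function. The spaces $\F_v$ and $\F_{v'}$ consist of the same functions, and their norms are equivalent by the open mapping theorem. Fredholm determinants are therefore the same in both. For a test function $g$, let $T'_g=K_{v'}gK_{v'}$. For all $u_1,u_2\in\F_v$,
\[
\langle T_hT'_gu_1,u_2\rangle_v=\langle T'_gu_1,u_2\rangle_{v'}=\langle T_{hg}u_1,u_2\rangle_v .
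\]
Thus $\det T_h\det T'_g=\det T_{hg}$. This says that $\E_v\prod h(x)\cdot\E_{v'}\prod g(x)=\E_v\prod h(x)g(x)$, as required.

(b) Let $\beta=\sup|b_R|$. The quadratic form of the matrix $(K_v(z_i,z_j))_{i,j\le n}$ is
\[
\sum_{i,j}a_i\bar a_jK_v(z_i,z_j)=\sup_{\|u\|_v\le1}\Big|\sum_ia_iu(z_i)\Big|^2 .
\]
Replacing $v$ by $v_R$ changes it by a factor between $e^{-\beta}$ and $e^\beta$. So the $n$-th integrand in \eqref{series} changes by a factor between $e^{-2n\beta}$ and $e^{2n\beta}$, and dominated convergence applies.
\end{proof}

\subsection{Variance of linear statistics and rigidity}\label{sec-var}

We use the following one-variable cases of \cite[Lemma~4.4.1 and Theorem~4.4.4]{H}.
\begin{itemize}
\item[(H1)] Under \eqref{laplace}, for every $h\in L^2(\lambda_\phi)$ there is a distributional solution of $\bar\partial U=h$ with $\int|U|^2d\lambda_\phi\le\frac4m\int|h|^2d\lambda_\phi$.
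\item[(H2)] If $\psi$ is continuous and subharmonic on $\C$ and $q\in\C$, there is an entire function $u$ with $u(q)=1$ and $\int|u|^2e^{-\psi}(1+|z|^2)^{-3}d\lambda<\infty$.
\end{itemize}
The second is needed only to see that $D(\fq)>0$. Apply it at $q_j$ to $\psi=2\phi-(\ell+3)\log(a+|z|^2)$, which is subharmonic for large $a$. Then $u\prod_{i\ne j}(z-q_i)$ lies in $\F_\phi$, is non-zero at $q_j$, and vanishes at the other $q_i$. So the evaluations at $q_1,\dots,q_\ell$ are linearly independent, and their Gram determinant is positive.

Write $S_f(X)=\sum_{x\in X}f(x)$.

\begin{lemma}\label{var}
Let $\fq$ be an $\ell$-tuple, $\ell\ge0$, and let $v=w_\fq e^b$, where $b$ is a Borel function with $|b|\le\beta$. There is $C=C(m,M,\beta)$ such that $k_v\le C$ and, for bounded real $f$ of bounded support,
\begin{align}
\Var_vS_f&\le C\int f^2\,d\lambda,\label{var0}\\
\Var_vS_f&\le C\int|\nabla f|^2\,d\lambda+\ell\sup f^2\qquad\text{if $f$ is Lipschitz.}\label{var1}
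\end{align}
\end{lemma}

\begin{proof}
In $L^2(e^b\lambda_\phi)$, let $K$ be the projection onto $\F_\phi$ and $K'$ the projection onto the functions in $\F_\phi$ vanishing on $\fq$. As above, $K'$ is a kernel for $\PP_v$. For $u\in\F_\phi$, the function $\zeta\mapsto|u(\zeta)|^2w(\zeta)e^{M|\zeta-z|^2/2}$ is subharmonic, since its logarithm is. Averaging over the unit disc about $z$ gives $|u(z)|^2w(z)\le e^{M/2}\|u\|_w^2$. Hence $k_v\le e^{M/2+2\beta}$.

The variance formula for a projection kernel reads $\Var_vS_f=\|(1-K')fK'\|_{HS}^2$. This is at most $\|fK'\|^2_{HS}=\int f^2k_v\,d\lambda$, which proves \eqref{var0}. Next, let $(u_n)$ be an orthonormal basis of the range of $K'$. Since $K-K'$ is a projection of rank at most $\ell$,
\[
\Var_vS_f=\|(1-K)fK'\|_{HS}^2+\|(K-K')fK'\|_{HS}^2\le\sum_n\dist(fu_n,\F_\phi)^2+\ell\sup f^2 .
\]
Solve $\bar\partial U=u_n\bar\partial f$ by (H1). Then $fu_n-U\in\F_\phi$, and so
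\[
\dist(fu_n,\F_\phi)^2\le\int|U|^2e^b\,d\lambda_\phi\le\frac{4e^{2\beta}}m\int|\bar\partial f|^2|u_n|^2e^b\,d\lambda_\phi .
\]
Summing over $n$ and using $\sum_n|u_n|^2e^bw=k_v\le C$, we obtain \eqref{var1}.
\end{proof}

\begin{corollary}\label{rigid}
For a bounded Borel set $B$, the number $\#_B(X)$ is $\PP$-almost surely a measurable function of $X\setminus B$.
\end{corollary}

\begin{proof}
Let $B\subset\{|z|\le a\}$. Let $f_n$ equal $1$ for $|z|\le a$, vanish for $|z|\ge ae^n$, and be linear in $\log|z|$ in between. Then $\int|\nabla f_n|^2d\lambda=2\pi/n$. By \eqref{var1} with $\ell=0$, the functions $\E S_{f_n}-S_{f_n}(X\setminus B)$ converge to $\#_B(X)$ in $L^2(\PP)$.
\end{proof}

\subsection{Control of the contribution at infinity}

\begin{lemma}\label{tail}
Let $r\ge1$, and let $f$ be a real $C^1$-function on $\{|z|\ge r\}$ with $|f|\le L/|z|$ and $|\nabla f|\le L/|z|^2$. For $R\ge r$ put
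\[
\xi_R=\sum_{x\in X,\ r<|x|\le R}f(x)-\int_{r<|z|\le R}fk\,d\lambda .
\]
Let $\fq$ be an $\ell$-tuple, $\ell\ge0$. Then $\E^\fq e^{\xi_R}\le C(m,M,\ell,L)$, and $\xi_R$ converges $\PP^\fq$-almost surely as $R\to\infty$.
\end{lemma}

\begin{proof}
All constants below depend only on $m,M,\ell,L$. By \eqref{kq}, $\int_{|z|>r}|f|(k-k^\fq)\,d\lambda\le\ell L$. We may therefore replace $k$ by $k^\fq$, so that $\E^\fq\xi_R=0$. We claim that
\begin{equation}\label{exp}
\E^\fq\exp\big(\sqrt s\,|\xi_t-\xi_s|\big)\le C\qquad\text{for } r\le s<t.
\end{equation}
Let $\Omega=\{s<|z|\le t\}$ and $h=\sqrt s\,f\one_\Omega$, so that $|h|\le L$. The function
\[
\Lambda(\tau)=\log\E^\fq\exp\big(\tau(S_h-\E^\fq S_h)\big)
\]
is finite by \eqref{series} and satisfies $\Lambda(0)=\Lambda'(0)=0$. By Lemma~\ref{weight}(a), $\Lambda''(\tau)$ is the variance of $S_h$ for the weight $w_\fq e^{\tau h}$.

Split $h=h\theta+h(1-\theta)$, where $\theta(z)=\min(1,\dist(z,\C\setminus\Omega))$. The first summand is Lipschitz. Moreover, $\theta=1$ on $\Omega\setminus\Omega'$, where $\Omega'$ is the part of $\Omega$ within distance $1$ of its boundary, and $\int_{\Omega'}|z|^{-2}d\lambda\le4\pi/s$. Apply \eqref{var1} to the first summand and \eqref{var0} to the second. For $|\tau|\le1$ this gives
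\[
\Lambda''(\tau)\le C\Big(1+s\int_\Omega\frac{d\lambda}{|z|^4}+s\int_{\Omega'}\frac{d\lambda}{|z|^2}\Big)\le C'.
\]
Hence $\Lambda(\pm1)\le C'/2$, which proves \eqref{exp}.

Taking $s=r$ in \eqref{exp} gives the first assertion. By \eqref{exp} also, $\xi_R$ has a limit $\xi$ in $L^6(\PP^\fq)$, and $\E^\fq|\xi-\xi_s|^6\le Cs^{-3}$. This bound is summable along $s=\sqrt n$, so $\xi_{\sqrt n}\to\xi$ almost surely. For $\sqrt n\le R\le\sqrt{n+1}$ we have $|\xi_R-\xi_{\sqrt n}|\le C(1+N_n)/\sqrt n$, where $N_n$ counts the particles with $n<|x|^2\le n+1$. This annulus has area $\pi$, so $\E^\fq2^{N_n}\le C$ by \eqref{series}. By the Borel--Cantelli lemma, $N_n/\sqrt n\to0$ almost surely.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

(i) Let $\W$ consist of the configurations for which $\sum_{|x|>1}|x|^{-3}<\infty$ and the two quantities
\[
\sigma_j^R=\sum_{1<|x|\le R}x^{-j}-\int_{1<|z|\le R}z^{-j}k(z)\,d\lambda(z),\qquad j=1,2,
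\]
converge as $R\to\infty$. This is a tail event. It has full measure for $\PP$ and for each $\PP^\fq$: the first sum has finite expectation because $k$ is bounded, and Lemma~\ref{tail} applies to the real and imaginary parts of $z^{-j}$. Now
\[
F_X^R(p)=e^{-p\sigma_1^R-p^2\sigma_2^R/2}\prod_{|x|\le1}(x-p)\prod_{1<|x|\le R}\Big(1-\frac px\Big)e^{p/x+p^2/(2x^2)},
\]
and for $X\in\W$ the last factor is a partial product of a convergent Weierstrass product of genus two.

(ii) Take $r\ge1$ with $|p_i|,|q_i|\le r/2$ for all $i$. In this step the $p_i$ need not be distinct, and all bounds are uniform in $\fp$ for fixed $r$ and $\fq$. On $\{|z|\ge r\}$ the function
\[
f(z)=\sum_{i=1}^\ell\log\Big|\frac{z-p_i}{z-q_i}\Big|^2
\]
satisfies the hypotheses of Lemma~\ref{tail}, and $f(z)+\kappa(\fp,z)-\kappa(\fq,z)=O(|z|^{-3})$. Both facts follow from the Taylor series of $\log(1-p/z)$. Since $k$ is bounded, for $R\ge r$ we get
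\[
\Psi^R_{\fp,\fq}\le C\,e^{\xi_R}\prod_{|x|\le r}\prod_{i=1}^\ell\frac{4r^2}{|x-q_i|^2}.
\]
The factor $e^{\xi_R}$ is bounded in $L^6(\PP^\fq)$, by Lemma~\ref{tail} applied to $6f$. The product lies in $L^{3/2}(\PP^\fq)$ by \eqref{series}, because $k^\fq\prod_i|z-q_i|^{-3}$ is locally integrable by \eqref{kq}. H\"older's inequality gives
\begin{equation}\label{ui}
\sup\big\{\|\Psi^R_{\fp,\fq}\|_{L^{6/5}(\PP^\fq)}:\ R\ge r,\ |p_1|,\dots,|p_\ell|\le r/2\big\}<\infty .
\end{equation}
The family is thus uniformly integrable, and (ii) follows from (i).

(iii) For $R\ge r$, let $v_R$ equal $w_\fp$ on $\{|z|\le R\}$ and $w_\fq$ elsewhere. By (i), $\Psi_{\fp,\fq}>0$ almost surely. By Lemma~\ref{weight}(a) and (ii),
\[
\PP_{v_R}=\frac{\Psi^R_{\fp,\fq}}{\E^\fq\Psi^R_{\fp,\fq}}\,\PP^\fq\ \longrightarrow\ \frac{\Psi_{\fp,\fq}}{\E^\fq\Psi_{\fp,\fq}}\,\PP^\fq
\]
in total variation. On the other hand, $v_R=w_\fp e^{b_R}$ with $b_R=-f\one_{\{|z|>R\}}\to0$ uniformly. By Lemma~\ref{weight}(b), the limit is $\PP_{w_\fp}=\PP^\fp$. \qed

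\section{Computation of the normalization constant}

In this section we prove Theorem~\ref{norm}. Fix $\ell\ge1$ and an $\ell$-tuple $\fo$, and put $A(\fp)=\E^\fo\Psi_{\fp,\fo}$. This is a positive symmetric function of $\fp$. Since $\Psi_{\fp,\fo}=\Psi_{\fp,\fq}\Psi_{\fq,\fo}$, Proposition~\ref{prop}(iii) gives
\begin{equation}\label{cocycle}
\E^\fq\Psi_{\fp,\fq}=A(\fp)/A(\fq).
\end{equation}
We compare the logarithmic derivatives of $A$ and $D$. Let $\partial_1$ denote the holomorphic (Wirtinger) derivative in the first point of a tuple.

\begin{lemma}\label{deriv}
The function $A$ is smooth, and
\[
\partial_1\log A(\fq)=\lim_{R\to\infty}\Big(c_R'(q_1)-\int_{|z|\le R}\frac{\Pi^\fq(z,z)}{z-q_1}\,d\lambda_\phi(z)\Big).
\]
\end{lemma}

\begin{proof}
Fix $\fq$. We have $\Psi^R_{\fp,\fq}=|G_R(\fp)|^2$, where $G_R(\fp)=\prod_iF^R_X(p_i)/F^R_X(q_i)$ is entire in $\fp\in\C^\ell$. By Cauchy's estimates, the supremum of any derivative of $G_R$ on a ball is controlled by the $L^2$-norm of $G_R$ on a larger ball. By \eqref{ui} and Fubini's theorem, these suprema are bounded in $L^2(\PP^\fq)$, uniformly for large $R$. So $\E^\fq|G_R(\fp)|^2$ can be differentiated under the expectation, and each of its derivatives is locally bounded, uniformly for large $R$. By the Arzel\`a--Ascoli theorem, it converges to its pointwise limit \eqref{cocycle} together with all derivatives. Since $G_R(\fq)=1$,
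\[
\partial_1\log A(\fq)=\lim_{R\to\infty}\E^\fq\,\partial_1G_R(\fq)
=\lim_{R\to\infty}\Big(c_R'(q_1)-\E^\fq\sum_{|x|\le R}\frac1{x-q_1}\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{cauchy}
For every $u\in\F_\phi$ with $u(q_1)=1$,
\[
\partial_1\log D(\fq)=u'(q_1)+\int_\C\frac{\Pi(z,z)-\Pi^\fq(z,z)-u(z)\Pi(q_1,z)}{z-q_1}\,d\lambda_\phi(z),
\]
and the integral converges absolutely.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_\ell$ be the basis of the span of $\Pi(\cdot,q_1),\dots,\Pi(\cdot,q_\ell)$ with $e_j(q_i)=\delta_{ij}$. The projection onto this span is $\Pi-\Pi^\fq$, and it sends $h\in\F_\phi$ to $\sum_jh(q_j)e_j$. Therefore $\Pi(z,z)-\Pi^\fq(z,z)=\sum_je_j(z)\Pi(q_j,z)$, and the integrand equals
\[
\sum_{j=1}^\ell h_j(z)\Pi(q_j,z),\qquad h_j(z)=\frac{e_j(z)-\delta_{1j}u(z)}{z-q_1}.
\]
The numerator of $h_j$ lies in $\F_\phi$ and vanishes at $q_1$, so $h_j\in\F_\phi$. By the reproducing property, the integral converges absolutely and equals
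\[
\sum_{j=1}^\ell h_j(q_j)=e_1'(q_1)-u'(q_1)+\sum_{j=2}^\ell\frac1{q_j-q_1}.
\]
The last sum is $-\partial_1\log|V(\fq)|^2$. Since $\Pi$ is antiholomorphic in its second variable, $\partial_1$ acts only on the first row of the matrix $(\Pi(q_i,q_j))$. Cramer's rule then gives $\partial_1\log\det(\Pi(q_i,q_j))=e_1'(q_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
When the formula of Lemma~\ref{deriv} is subtracted from that of Lemma~\ref{cauchy}, the Palm kernel cancels:
\begin{equation}\label{logrho}
\partial_1\log\frac{D}{A}(\fq)=u'(q_1)+\lim_{R\to\infty}\Big(\int_{|z|\le R}\frac{\Pi(z,z)-u(z)\Pi(q_1,z)}{z-q_1}\,d\lambda_\phi(z)-c_R'(q_1)\Big).
\end{equation}
Taking $u=\Pi(\cdot,q_1)/\Pi(q_1,q_1)$, we see that the right-hand side is a function of $q_1$ alone, and the same function for all $\ell$. Define $\rho_\Pi$ to be $D/A$ in the case $\ell=1$. For general $\ell$, symmetry shows that the real function
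\[
\log\frac DA(\fq)-\sum_{i=1}^\ell\log\rho_\Pi(q_i)
\]
has vanishing holomorphic derivative in every $q_i$. It is therefore constant on the connected set of $\ell$-tuples. Together with \eqref{cocycle}, this proves \eqref{Z}.

Now let $\phi$ be radial. The function $\phi-m|z|^2/4$ is radial and subharmonic, so $\phi(z)\ge\phi(0)+m|z|^2/4$. The monomials thus belong to $\F_\phi$ and form an orthogonal basis, whence $\Pi(z,\zeta)=\sum_{n\ge0}a_n(z\bar\zeta)^n$. In particular $k$ is radial and $c_R\equiv0$. Take $u=1$ in \eqref{logrho}. The integrand becomes
\[
\sum_{n\ge1}a_n\bar z^{\,n}\,\frac{z^n-q_1^n}{z-q_1}=\sum_{n\ge1}\sum_{j=0}^{n-1}a_n\,q_1^{\,n-1-j}\,z^j\bar z^{\,n},
\]
which has mean zero on every circle centred at the origin. So the right-hand side of \eqref{logrho} vanishes, and $\rho_\Pi$ is constant.
\end{proof}

\end{document}
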